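\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\revq}{\mathrm{rev}_q}

\title[Specht polynomials and the skewing formula]{Specht polynomials and the skewing formula\\ for $\Delta$-Springer modules}
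\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the Gillespie--Griffin formula, which expresses the graded Frobenius character of every $\Delta$-Springer module as a rectangular skewing of a Hall-Littlewood polynomial. Multiplication by one Specht polynomial identifies the $\Delta$-Springer module with a multiplicity space of a Garsia-Procesi module. We check this on functions on two finite sets of words, where it comes down to applying the fundamental theorem of symmetric polynomials twice.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Graded representations of the symmetric group are one of the main sources of \textit{Schur positive} symmetric functions. The classical example is the \textit{Garsia-Procesi module} $R_\mu$, the cohomology ring of a type A Springer fiber. Its graded Frobenius character is the modified Hall-Littlewood polynomial \cite{GP}, whose Schur expansion is given by the \textit{cocharge} statistic of Lascoux and Sch\"utzenberger \cite{LS}:
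\begin{equation}\label{eq:LS}
\grFrob(R_\mu)=\widetilde H_\mu(x;q)=\sum_{U\in\SSYT(\mu)}q^{\cc(U)}s_{\sh(U)}.
\end{equation}
The sum runs over semistandard Young tableaux of content $\mu$.

Griffin \cite{Griffin} placed these rings in a larger family $R_{n,\la,s}$, indexed by a partition $\la$ of size $k\le n$ and a positive integer $s\ge\ell(\la)$. The case $k=n$ is $R_\la$. The case $\la=(1^k)$, $s=k$ is the ring $R_{n,k}$ of Haglund, Rhoades, and Shimozono \cite{HRS}, which models the \textit{Delta Conjecture} \cite{HRW} at $t=0$. Griffin, Levinson, and Woo \cite{GLW} realized the whole family as cohomology rings, and its members are now called \textit{$\Delta$-Springer modules}. We write $\widetilde H_{n,\la,s}(x;q)=\grFrob(R_{n,\la,s})$.

\subsection{The skewing formula and an explicit isomorphism}

Pad $\la$ with zeros to length $s$. Throughout the paper we set
\[
d=n-k,\quad m=d(s-1),\quad N=d\binom{s-1}{2},\quad \rho=(d^{s-1}),\quad \Lambda=(\la_1+d,\dots,\la_s+d),
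\]
so that $\rho\vdash m$ and $\Lambda\vdash n+m$. Our goal is a simple proof of the main theorem of Gillespie and Griffin \cite[Theorem 1.1]{GG}.

\begin{thm}[Gillespie--Griffin]\label{thm:skew}
For all $n,\la,s$ as above,
\[
\widetilde H_{n,\la,s}(x;q)=q^{-N}\,s_\rho^\perp\widetilde H_\Lambda(x;q).
\]
\end{thm}

The original proof identifies the varieties of \cite{GLW} with fibers in the partial resolutions of Borho and MacPherson \cite{BM}. It verifies a rational smoothness condition by way of intersection cohomology, and then applies a theorem obtained from perverse sheaves. Gillespie and Griffin asked for a more direct combinatorial or algebraic argument \cite[Section 8]{GG}.

Chou and Hanada \cite{CH} gave a combinatorial one, for the equivalent tableau formula stated below as Corollary \ref{cor:cc}. They construct a descent monomial basis of $R_{n,\la,s}$ governed by catabolizability, extract a Schur expansion from it, and match that expansion with the tableau formula by a bijection. These are the two proofs of the general case that we know of. Gillespie, Gorsky, and Griffin \cite{GGG} proved a $q,t$-analogue of the case $\la=(1^k)$, $s=k$, both through the elliptic Hall algebra and through a sign-reversing involution.

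We obtain Theorem \ref{thm:skew} by writing down a map. Let $R_\Lambda$ have variables $x_1,\dots,x_n$, $y_1,\dots,y_m$, and realize the irreducible $S_m$-module $V_\rho$ as the span of the Specht polynomials of shape $\rho$ in the $y$ variables. These polynomials have degree $N$.

\begin{thm}\label{thm:iso}
For every integer $i$, the rule $f\mapsto(v\mapsto fv)$ defines an isomorphism of $S_n$-modules
\[
(R_{n,\la,s})_i\ \xrightarrow{\ \sim\ }\ \Hom_{S_m}\bigl(V_\rho,(R_\Lambda)_{i+N}\bigr).
\]
\end{thm}

Here is the idea. Both rings come from functions on finite sets of words in the letters $1,\dots,s$. A Specht polynomial of shape $\rho$ is nonzero on a word exactly when each of its $d$ columns omits just one letter. For a word of content $\Lambda$, these $d$ omitted letters are what remains of $x_1,\dots,x_n$ after content $\la$ is removed. A symmetric expression in the columns can therefore be rewritten in terms of $x_1,\dots,x_n$, and doing so does not raise its degree.

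The proof uses no geometry, basis, or tableau statistic. Apart from textbook facts, it has two inputs. One is the Garsia-Procesi theorem, which is the case $k=n$, where nothing is skewed. The other is Griffin's description of $R_{n,\la,s}$ by a set of words, whose short proof we include.

The Schur expansions of \cite{GG} follow. Recall from there that a \textbf{battery-powered tableau} is a pair $T=(D,B)$ of semistandard Young tableaux with combined content $\Lambda$ and $\sh(B)=\rho$. Its cocharge $\cc(T)$ and charge $\ch(T)$ are those of the reading word of $D$ followed by the reading word of $B$. Let $\mathcal T^+(n,\la,s)$ be the set of these pairs.

\begin{corollary}[Gillespie--Griffin]\label{cor:cc}
With $\revq$ denoting reversal of the coefficients of a polynomial in $q$,
\[
\widetilde H_{n,\la,s}=\sum_{T\in\mathcal T^+(n,\la,s)}q^{\cc(T)-N}s_{\sh(D)},
\qquad
\revq\bigl(\widetilde H_{n,\la,s}\bigr)=\sum_{T\in\mathcal T^+(n,\la,s)}q^{\ch(T)}s_{\sh(D)}.
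\]
\end{corollary}

Several ingredients come from earlier work. The use of finite point sets for these rings, and of antisymmetrization to compute $e_j^\perp$, is found in \cite{GP,HRS,Griffin}. Recording a column by its omitted letter appears in \cite[Lemma 3.5]{GG}, where it evaluates a rectangular $q$-Kostka polynomial, and it underlies an identity for rectangular Schur polynomials in \cite[Section 3]{GGG}. To our knowledge, the degree-preserving elimination in Lemma \ref{lem:eliminate} and the resulting explicit isomorphism are new.

\subsection{Outline}

Section \ref{sec:background} fixes notation and states the two inputs. Theorems \ref{thm:skew} and \ref{thm:iso} are proved in Section \ref{sec:main}, and Corollary \ref{cor:cc} in Section \ref{sec:cc}. Section \ref{sec:points} reproves Griffin's description for completeness, and Section \ref{sec:next} poses two questions.

\section{Background}\label{sec:background}

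All modules are over $\bQ$. We write $[s]=\{1,\dots,s\}$ and regard a word of length $n$ in the alphabet $[s]$ as a point of $\bQ^n$.

\subsection{Symmetric functions and Specht modules}

Let $e_r$ and $p_r$ be the elementary and power sum symmetric polynomials. We use the \textbf{fundamental theorem of symmetric polynomials} in its graded form: a polynomial of degree at most $i$ that is symmetric in a set of variables $\bu$ is a linear combination of products of the $p_r(\bu)$ and the other variables, with each product of degree at most $i$. The same holds for several disjoint sets of variables at once.

The \textbf{Frobenius character} sends the irreducible module $V_\nu$ to the Schur function $s_\nu$, and $\grFrob(R)=\sum_i q^i\Frob(R_i)$ for a graded module $R$. The \textbf{skewing operator} $s_\rho^\perp$ is defined in terms of the Hall inner product by $\langle s_\rho^\perp f,g\rangle=\langle f,s_\rho g\rangle$. If $W$ is a finite-dimensional $S_{n+m}$-module, restricted to $S_n\times S_m$, then
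\begin{equation}\label{eq:perp}
\Frob\bigl(\Hom_{S_m}(V_\rho,W)\bigr)=s_\rho^\perp\Frob(W).
\end{equation}
Indeed, the coefficient of $s_\nu$ on the left is the multiplicity of $V_\nu\otimes V_\rho$ in $W$, which is $\langle\Frob(W),s_\nu s_\rho\rangle$ by Frobenius reciprocity.

Place variables $y_1,\dots,y_m$ in the cells of the diagram of $\rho$. The associated \textbf{Specht polynomial} is the product of the Vandermonde determinants of the columns. Its images under $S_m$ span a copy of $V_\rho$ \cite{Specht}.

\subsection{Orbit harmonics}

Let $X\subset\bQ^n$ be a finite $S_n$-stable set, and let $\bx=(x_1,\dots,x_n)$. Write $F_i(X)$ for the $S_n$-module of functions on $X$ given by polynomials of degree at most $i$, with $F_i(X)=0$ for $i<0$.

The \textbf{orbit harmonics ring} $R(X)$ is the quotient of $\bQ[\bx]$ by the ideal spanned by the top-degree forms of the polynomials that vanish on $X$. A form of degree $i$ lies in this ideal exactly when it agrees on $X$ with a polynomial of lower degree. Restriction to $X$ therefore gives an isomorphism of $S_n$-modules
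\begin{equation}\label{eq:gr}
R(X)_i\cong F_i(X)/F_{i-1}(X).
\end{equation}
Every function on $X$ is polynomial, so $\dim R(X)=|X|$.

\begin{thm}[Garsia--Procesi \cite{GP}]\label{thm:GP}
Let $\mu$ be a partition, and let $Z_\mu$ be the set of words in which each letter $a$ occurs exactly $\mu_a$ times. Then $R(Z_\mu)=R_\mu$, and $\grFrob(R(Z_\mu))=\widetilde H_\mu(x;q)$.
\end{thm}

\subsection{\texorpdfstring{$\Delta$}{Delta}-Springer modules}

For $c\ge0$, let $b_c(\la)=\sum_a\max(\la_a-c,0)$ be the number of cells of $\la$ outside its first $c$ columns.

\begin{definition}[\cite{Griffin}]\label{def:R}
The \textbf{$\Delta$-Springer module} is $R_{n,\la,s}=\bQ[\bx]/I_{n,\la,s}$, where $I_{n,\la,s}$ is generated by $x_1^s,\dots,x_n^s$ and by all $e_r(S)$ with
\[
S\subseteq\{x_1,\dots,x_n\},\qquad r>|S|-b_{n-|S|}(\la).
\]
Let $X_{n,\la,s}\subseteq[s]^n$ be the set of words in which each letter $a$ occurs at least $\la_a$ times.
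\end{definition}

\begin{thm}[Griffin {\cite[Section 3]{Griffin}}]\label{thm:points}
We have $R_{n,\la,s}=R(X_{n,\la,s})$.
\end{thm}

\section{Proof of the main theorem}\label{sec:main}

Put $X=X_{n,\la,s}$ and $Z=Z_\Lambda\subseteq[s]^{n+m}$. Call the first $n$ coordinates on $Z$ $\bx$, and place the last $m$ coordinates in the diagram of $\rho$. They form $d$ columns $\by_1,\dots,\by_d$ of $s-1$ variables each. Let
\[
\delta=\prod_{j=1}^d\mathrm{Vandermonde}(\by_j)
\]
be the Specht polynomial, with every column read from bottom to top, and let $V_\rho$ be the $S_m$-module it generates. The polynomial $\delta$ has degree $N$, is alternating within each column, and is unchanged when whole columns are permuted. (If $m=0$, then $\delta=1$ and all that follows applies as written.)

Let $Z^\circ$ be the set of points of $Z$ at which $\delta\ne0$. At such a point the column $\by_j$ holds $s-1$ distinct letters, so it omits exactly one letter $u_j\in[s]$. We view $\bu=(u_1,\dots,u_d)$ as a tuple of functions on $Z^\circ$.

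\begin{lemma}\label{lem:missing}
Projection to the first $n$ coordinates maps $Z^\circ$ onto $X$. Moreover, for all $r\ge1$ and all $j$, the following identities hold on $Z^\circ$:
\begin{align}
p_r(\by_j)&=\sum_{a=1}^s a^r-u_j^r,\label{eq:y-to-u}\\
p_r(\bu)&=p_r(\bx)-\sum_{a=1}^s\la_a a^r.\label{eq:u-to-x}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{eq:y-to-u} restates the definition of $u_j$. At a point of $Z^\circ$, the letter $a$ occurs $\la_a+d$ times in all and $d-\#\{j:u_j=a\}$ times in the columns. Hence it occurs $\la_a+\#\{j:u_j=a\}$ times in $\bx$. This proves \eqref{eq:u-to-x} and shows that the projection lands in $X$.

Conversely, take a word in $X$, set aside $\la_a$ copies of each letter $a$, and call the $d$ remaining letters $u_1,\dots,u_d$. Filling column $j$ with the letters of $[s]\setminus\{u_j\}$ extends the word to a point of $Z^\circ$.
\end{proof}

The next lemma is the key step.

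\begin{lemma}\label{lem:eliminate}
Let $g(\bx,\by_1,\dots,\by_d)$ be a polynomial of degree at most $i$ that is symmetric within each column and unchanged when whole columns are permuted. Then $g$ agrees on $Z^\circ$ with a polynomial $f(\bx)$ of degree at most $i$.
\end{lemma}

\begin{proof}
By the fundamental theorem, write $g$ in terms of $\bx$ and the $p_r(\by_j)$, and then substitute \eqref{eq:y-to-u}. This gives a polynomial $h$ in $n+d$ variables, of degree at most $i$, such that $g=h(\bx,\bu)$ on $Z^\circ$.

Permuting the columns of a point of $Z^\circ$ produces another point of $Z^\circ$, with the same values of $\bx$ and $g$ and with the $u_j$ permuted accordingly. Thus $g=h(\bx,u_{\sigma(1)},\dots,u_{\sigma(d)})$ on $Z^\circ$ for every $\sigma\in S_d$. After averaging over $\sigma$, we may assume that $h$ is symmetric in its last $d$ variables.

By the fundamental theorem again, write $h$ in terms of $\bx$ and the $p_r(\bu)$, and then substitute \eqref{eq:u-to-x}. The result is a polynomial $f(\bx)$ of degree at most $i$ that equals $g$ on $Z^\circ$.
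\end{proof}

\begin{example}
Let $n=3$, $\la=(1,0,0)$, and $s=3$. Then $\Lambda=(3,2,2)$, $\rho=(2,2)$, and $\delta=(y_1-y_2)(y_3-y_4)$. On $Z^\circ$, the word $\bx$ is a rearrangement of $1,u_1,u_2$, so
\[
(y_1+y_2)(y_3+y_4)=(6-u_1)(6-u_2)=e_2(\bx)-7e_1(\bx)+43.
\]
At the point with $\bx=(1,2,3)$, $\by_1=(1,3)$, $\by_2=(1,2)$, we have $\bu=(2,3)$, and all three expressions equal $12$.
\end{example}

\begin{prop}\label{prop:filtered}
For a polynomial $f(\bx)$ and $v\in V_\rho$, let $\phi_f(v)$ be the restriction of $fv$ to $Z$. For every integer $i$, the rule $f\mapsto\phi_f$ defines an isomorphism of $S_n$-modules
\[
F_i(X)\ \xrightarrow{\ \sim\ }\ \Hom_{S_m}\bigl(V_\rho,F_{i+N}(Z)\bigr).
\]
\end{prop}

\begin{proof}
If $\deg f\le i$, then $\phi_f$ takes values in $F_{i+N}(Z)$. It is $S_m$-linear because $S_m$ fixes $f$, and $f\mapsto\phi_f$ is $S_n$-linear because $S_n$ fixes every $v$.

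An $S_m$-linear map out of $V_\rho$ is determined by its value on the generator $\delta$. Hence $\phi_f=0$ if and only if $f\delta$ vanishes on $Z$, that is, if and only if $f$ vanishes on $Z^\circ$. By Lemma \ref{lem:missing}, this says that $f$ vanishes on $X$. The map is therefore well defined and injective.

For surjectivity, let $\phi\colon V_\rho\to F_{i+N}(Z)$ be $S_m$-linear. The target is a quotient of the space of polynomials of degree at most $i+N$, so by Maschke's theorem $\phi$ lifts to an $S_m$-linear map $\widetilde\phi$ into that space. Like $\delta$, the polynomial $\widetilde\phi(\delta)$ is then alternating within each column and unchanged when columns are permuted. An alternating polynomial is divisible by the Vandermonde determinant, so $\widetilde\phi(\delta)=g\delta$, where $g$ satisfies the hypotheses of Lemma \ref{lem:eliminate} (and $g=0$ if $i<0$). Take $f$ as in that lemma. The functions $g\delta$ and $f\delta$ agree on $Z^\circ$, and both vanish on the rest of $Z$. Thus $\phi(\delta)=\phi_f(\delta)$, and so $\phi=\phi_f$.
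\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:skew} and \ref{thm:iso}]
The isomorphism of Proposition \ref{prop:filtered} for $i$ restricts to the one for $i-1$, and the functor $\Hom_{S_m}(V_\rho,-)$ is exact. Passing to quotients and using \eqref{eq:gr}, we find that the same rule gives
\[
R(X)_i\ \xrightarrow{\ \sim\ }\ \Hom_{S_m}\bigl(V_\rho,R(Z)_{i+N}\bigr)
\]
for every integer $i$. Since $R(X)=R_{n,\la,s}$ and $R(Z)=R_\Lambda$ by Theorems \ref{thm:points} and \ref{thm:GP}, this is Theorem \ref{thm:iso}. Now apply \eqref{eq:perp}, multiply by $q^i$, and sum over all integers $i$:
\[
\widetilde H_{n,\la,s}(x;q)=\sum_i q^i\,s_\rho^\perp\Frob\bigl((R_\Lambda)_{i+N}\bigr)=q^{-N}s_\rho^\perp\widetilde H_\Lambda(x;q).\qedhere
\]
\end{proof}

\section{Proofs of the cocharge and charge formulas}\label{sec:cc}

The passage from skewing to tableaux is due to Gillespie and Griffin \cite[Section 4]{GG}, and we recall it briefly.

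\begin{proof}[Proof of Corollary \ref{cor:cc}]
We have $s_\rho^\perp s_\nu=\sum_\eta c^\nu_{\eta\rho}s_\eta$. For any one tableau $U$ of shape $\nu$, the Littlewood-Richardson coefficient $c^\nu_{\eta\rho}$ counts the pairs $(D,B)$ of shapes $\eta,\rho$ whose concatenated reading word is Knuth equivalent to that of $U$ \cite[Section 5.1]{Fulton}. Knuth equivalence preserves content and cocharge \cite{LS}. Applying $s_\rho^\perp$ to \eqref{eq:LS} with $\mu=\Lambda$ therefore gives
\[
s_\rho^\perp\widetilde H_\Lambda=\sum_{T\in\mathcal T^+(n,\la,s)}q^{\cc(T)}s_{\sh(D)},
\]
and the first formula follows from Theorem \ref{thm:skew}.

Let $\mathbf n(\Lambda)=\sum_a(a-1)\Lambda_a$. The top term of $\widetilde H_\Lambda$ is $q^{\mathbf n(\Lambda)}s_\Lambda$, and $s_\rho^\perp s_\Lambda=s_{\Lambda/\rho}\ne0$ because $\rho\subseteq\Lambda$. So $\widetilde H_{n,\la,s}$ has degree $\mathbf n(\Lambda)-N$ in $q$. Reversal thus replaces the exponent $\cc(T)-N$ by $\mathbf n(\Lambda)-\cc(T)=\ch(T)$.
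\end{proof}

\section{The point set for \texorpdfstring{$R_{n,\la,s}$}{R(n,lambda,s)}}\label{sec:points}

We now prove Theorem \ref{thm:points} directly from Definition \ref{def:R}. The argument is not new: it is a condensed form of the method of Tanisaki \cite{Tanisaki} and Garsia and Procesi \cite{GP}, as extended by Griffin \cite{Griffin}.

\begin{proof}[Proof of Theorem \ref{thm:points}]
Write $I$, $R$, $X$ for $I_{n,\la,s}$, $R_{n,\la,s}$, $X_{n,\la,s}$. Since $\dim R(X)=|X|$, it is enough to show that the generators of $I$ are zero in $R(X)$ and that $\dim R\le|X|$.

The generator $x_j^s$ is the top form of $\prod_{a=1}^s(x_j-a)$, which vanishes on $X$. Next let $S$ omit $c$ of the variables. At any point of $X$, at least $\max(\la_a-c,0)$ of the variables in $S$ take the value $a$. At such a point, the power series
\[
\prod_{x_j\in S}(1+x_jz)\Big/\prod_{a=1}^s(1+az)^{\max(\la_a-c,0)}
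\]
is therefore a polynomial in $z$ of degree $|S|-b_c(\la)$. For $|S|-b_c(\la)<r\le|S|$, its $z^r$ coefficient thus vanishes on $X$, and has top form $e_r(S)$. For $r>|S|$ we have $e_r(S)=0$.

We prove $\dim R\le|X|$ by induction on $n$. Here we also allow $|\la|>n$, in which case $X$ is empty and $I$ contains $e_0=1$. The case $n=0$ is then clear. For $n\ge1$ and $a\in[s]$, let $\la^{(a)}$ be obtained by replacing $\la_a$ with $\max(\la_a-1,0)$ and sorting. Grouping words by their last letter gives $|X|=\sum_{a=1}^s|X_{n-1,\la^{(a)},s}|$. On the other hand, $x_n^s=0$ in $R$, so $\dim R=\sum_{a=1}^s\dim M_a$, where
\[
M_a=x_n^{a-1}R\big/x_n^aR
\]
is a cyclic $\bQ[x_1,\dots,x_{n-1}]$-module. It suffices to show that $I_{n-1,\la^{(a)},s}$ annihilates $M_a$.

This is clear for the generators $x_j^s$. Consider a generator $e_r(S)$, so that $S\subseteq\{x_1,\dots,x_{n-1}\}$ and $r>|S|-b_c(\la^{(a)})$ with $c=n-1-|S|$. Put $S'=S\cup\{x_n\}$.

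If $\la_a>c$, then $b_c(\la^{(a)})=b_c(\la)-1$, so $e_r(S')\in I$. Since $e_r(S)\equiv e_r(S')$ modulo $x_n$, it annihilates $M_a$.

If $\la_a\le c$, then $b_c(\la^{(a)})=b_c(\la)$, so $e_{j+1}(S')=e_{j+1}(S)+x_ne_j(S)$ lies in $I$ for every $j\ge r$. Hence $x_n^{a-1}e_r(S)\equiv\pm e_{r+a-1}(S)$ modulo $I$. At most $a-1$ parts of $\la$ exceed $c$, so $b_c(\la)\le b_{c+1}(\la)+a-1$, and therefore $r+a-1>|S|-b_{c+1}(\la)$. Thus $e_{r+a-1}(S)\in I$, and again $e_r(S)$ annihilates $M_a$.
\end{proof}

\section{Next directions}\label{sec:next}

Theorem \ref{thm:iso} shows that a polynomial $f(\bx)$ is zero in $R_{n,\la,s}$ exactly when $f\delta$ is zero in $R_\Lambda$. Linear independence in a $\Delta$-Springer module can therefore be tested in a Garsia-Procesi module.

\begin{question}
Does this reduce the higher Specht basis conjecture of Chou and Hanada \cite{CH} for $R_{n,\la,s}$ to its case $k=n$?
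\end{question}

It is also natural to look for a version with two gradings.

\begin{question}
Is the $q,t$-skewing formula of \cite{GGG} induced, up to a sign twist, by a similar multiplication map between bigraded modules?
\end{question}

\end{document}
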